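# A short proof of the Levy criterion for entire Thurston maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Strien recently proved that a marked entire Thurston map is equivalent to an entire function if and only if it has no Levy cycle. We give a short proof of this theorem, including its uniqueness and convergence statements. Plane topology shows that a map without Levy cycles has a periodic spider, and that deep preimages of this spider still fill the marked plane after a bounded number of edges is deleted. The length–area inequality then shows that the Thurston pullback has bounded orbits. Polynomial and transcendental maps are treated together, and Thurston's theorem for rational maps is not used.

## 1. Introduction

### The theorem

Let $f:\mathbb R^2\to\mathbb R^2$ be a noninjective map that has the form $z\mapsto z^j$, $j\ge1$, near each point, in suitable orientation-preserving coordinates. Let $A$ be a finite set of *marked points* that contains the singular values and satisfies $f(A)\subset A$. Thus $f$ is a covering over $X=\mathbb R^2\setminus A$. Put $s=|A|$ and $A^+=A\cup\{\infty\}$.

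Assume that $f$ has *stable parabolic type*: for every orientation-preserving homeomorphism $\phi:\mathbb R^2\to\mathbb C$ there is another one, $\psi$, such that $h=\phi f\psi^{-1}$ is entire. Then $(f,A)$ is a *marked entire Thurston map*. If $\phi$ and $\psi$ are isotopic relative to $A$, the postsingularly finite function $h$ is a *realization* of $(f,A)$.

Let $\mathcal T$ be the set of homeomorphisms $\phi$ as above, modulo isotopy relative to $A$ and postcomposition with complex affine maps. This is the Teichmüller space of the sphere marked by $A^+$. It is a point if $s\le2$. The *Thurston pullback* is the map $\sigma:\mathcal T\to\mathcal T$, $\sigma[\phi]=[\psi]$.

A simple closed curve in $X$ is *essential* if it encloses between $2$ and $s-1$ marked points. A *Levy cycle* is a cyclically ordered family of disjoint, pairwise nonisotopic essential curves, each isotopic in $X$ to a preimage component of the next that maps with degree one.

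**Theorem** (van Strien [vS2, Theorems A and B]). *Let $(f,A)$ be a marked entire Thurston map.*

**(A)** *It has a realization if and only if it has no Levy cycle.*

**(B)** *If a realization exists, it is unique up to affine conjugacy. In that case $\sigma$ has a unique fixed point, and every orbit of $\sigma$ converges to it.*

### Previous results

For maps of finite degree, (A) follows from Thurston's theorem [DH] and work of Levy; see [BFH], and [BMW] for the marked version. Hubbard, Schleicher and Shishikura [HSS] proved it for exponential maps. Further cases are due to Shemyakov [Sh] and Prochorov [P1, P2], and others were announced by Schleicher and Shemyakov [Sch]. Van Strien treated real entire maps in [vS1] and the general case in [vS2].

To my knowledge, [vS2] is the only earlier proof in this generality. It first obtains a measured foliation from a Wolff–Denjoy theorem for Teichmüller space, and then distinguishes two cases. If the foliation has a cylinder, it uses an energy estimate for Sobolev forms on a torus and the Thurston matrix. If not, it uses a limiting measure for pushforwards of quadratic differentials, a degree bound for limits of inverse branches, and a decomposition of the mass over clusters of marked points. Existence for polynomials is quoted from [BMW].

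### What is new

The contribution of this paper is a new and much shorter proof of existence. It uses none of the tools just listed and has no case distinction. From Teichmüller theory it needs only Teichmüller's theorem and the basic properties of heights of quadratic differentials. These are stated in Section 2.

The proof has two parts. A *spider* is a system of disjoint arcs from the marked points to $\infty$.

1. **Topology (Section 3).** If there is no Levy cycle, some spider $\Sigma$ is periodic under lifting, up to homotopy. Given $N$, for suitable large $k$ a fixed curve can be routed along $f^{-k}(\Sigma)$ so as to avoid any $N$ prescribed edges. Its length is then bounded by the lengths of the arcs used, with a constant independent of $N$ and $k$.

2. **Length and area (Section 4).** A Teichmüller map can be made conformal near $A^+$ at the cost of a constant factor in its dilatation. In a metric of area one, all but $N$ edges of $f^{-k}(\Sigma)$ receive area at most $1/N$. Avoiding the exceptional edges improves the usual quasiconformal length bound by a factor of order $\sqrt N$.

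It follows that iterates of $\sigma$ move distant points closer to a base point. So orbits are bounded, and the theorem follows by standard arguments (Section 5).

### Sources of ideas

Spiders come from Hubbard and Schleicher [HS]. Periodic spiders are known for holomorphic maps [PPRS, R], and eventual periodicity of lifted trees is known for realized polynomials [BLMW]. Here periodicity is proved first and realization is deduced from it. Lemma 1 is related to the theorem of Bartholdi and Dudko [BD] linking the absence of Levy cycles to expansion in finite degree. Preimages of a rose are used in [MPR].

The use of many disjoint lifts to overcome a fixed constant is in the spirit of Kahn [K] and D. Thurston [T]. Following a Teichmüller ray at a fixed pullback depth is an idea from [vS2]. The contraction, necessity and uniqueness arguments in Section 5 follow [DH, BMW, vS2] and are included for completeness.

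## 2. Standard facts

### Lifting

An isotopy of $\phi$ relative to $A$ lifts to an isotopy of $\psi$ relative to $A$, with $h$ unchanged. Hence $\sigma$ is well defined, and it has a fixed point exactly when $(f,A)$ has a realization [MPR, §2]. The iterate $f^k$ is a covering over $X$, we have $f^{-k}(X)\subset X$, and $\sigma^k$ is the pullback by $f^k$. The covering $f^{-1}(X)\to X$ is connected. Its degree is at least two, possibly infinite, because $f$ is open and noninjective.

Since $f$ is entire in suitable source and target coordinates, we have the following.

**(L1)** If $f$ is injective on a Jordan curve $\gamma$, it maps the closed disk bounded by $\gamma$ homeomorphically onto the closed disk bounded by $f(\gamma)$. This is the argument principle.

**(L2)** If a Jordan domain $D$ contains at most one marked point, then each component $W$ of $f^{-1}(D)$ is simply connected and contains at most one marked point. Simple connectivity follows from the maximum principle. Moreover, $W\setminus f^{-1}(A)$ covers a disk or a punctured disk. Its fundamental group is therefore cyclic, so $W$ contains at most one point of $f^{-1}(A)\supset A$.

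From here to the end of Section 4, assume $s\ge3$.

### Arcs and spiders

An *arc* is a properly embedded line in $X$. Each of its ends tends to a point of $A^+$. Homotopies of arcs are proper homotopies in $X$; in particular, winding about an endpoint can be undone. We write $i(\cdot,\cdot)$ for geometric intersection number in $X$. We use general position and regular neighborhoods of finite graphs freely.

A *spider* $\Sigma$ is the union of $A$ and $s$ disjoint arcs, its *legs*, one from each marked point to $\infty$. Its complement in the plane is simply connected. Two spiders are *homotopic* if corresponding legs are homotopic.

A *lift* of $\Sigma$ by $f^k$ is obtained by choosing, for each $a\in A$, a lift starting at $a$ of the leg at $f^k(a)$. These lifted legs are disjoint, and they tend to $\infty$ because their images do. So they form a spider. By homotopy lifting, if $\Sigma'$ is homotopic to $\Sigma$, then every lift of $\Sigma$ is homotopic to a lift of $\Sigma'$.

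In a complete hyperbolic metric of finite area on $X$, geodesic representatives of curves and arcs realize all intersection numbers simultaneously [FM, §1.2]. This has two consequences.

**(S1)** Distinct classes of essential curves with pairwise intersection number zero have disjoint representatives. Such a family has at most $s-2$ members.

**(S2)** There is a number $M(s,m)$ such that, for any spider, at most $M(s,m)$ classes of arcs have intersection number at most $m$ with every leg.

To see (S2), cut $X$ along the geodesic legs to obtain an ideal $2s$-gon. A geodesic arc other than a leg is determined by its initial corner, the sequence of at most $ms$ sides through which it exits, and its final corner. The only classes without geodesic representatives are the $s+1$ classes that can be homotoped into a puncture.

### Quadratic differentials

Let $d$ be the Teichmüller metric, that is, half the logarithm of the least dilatation. For $\tau=[\phi]\in\mathcal T$, let $\mathcal Q(\tau)$ be the compact set of holomorphic quadratic differentials of area one on $\phi(X)$. They have at most simple poles at the punctures. We use the following classical facts.

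**(T1) Teichmüller's theorem** [G]. For $q\in\mathcal Q(\tau)$ and $t\ge0$ there is a *Teichmüller map* from $\tau$ to a point $g_q(t)$. In natural coordinates of $q$ and of a *terminal differential* in $\mathcal Q(g_q(t))$, it is
$$x+iy\mapsto e^tx+ie^{-t}y.$$
It is the unique map of least dilatation in its class. Each $g_q$ is a geodesic ray of unit speed. The map $(q,t)\mapsto g_q(t)$ is continuous and onto $\mathcal T$. In particular, closed balls are compact.

**(T2) Heights** [HM; St, §24; G, Ch. 11]. For an essential curve $\delta$, let $w_q(\delta)$ be the infimum of $\int|\operatorname{Re}\sqrt q\,|$ over its homotopy class. This is a continuous function of $q\in\mathcal Q(\tau)$. For each $q$ it is positive for some $\delta$.

**(T3) Length–area inequality.** Consider a Euclidean rectangle or cylinder of width $b$, foliated by parallel leaves of length $l$. Map it by a $\kappa$-quasiconformal map into a surface with a conformal metric, so that the image has area at most $\alpha$. Then the image of some leaf has length at most $\sqrt{\kappa\alpha l/b}$. This is the Cauchy–Schwarz inequality.

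For $r\in\mathcal Q(\tau)$ and a curve or arc $\beta$ in $X$, let $\ell_r(\beta)$ be the infimum of the $|r|^{1/2}$-lengths in the homotopy class of $\phi(\beta)$.

Suppose that $\delta$ is homotopic in $X$ to a curve that follows arcs $\beta_1,\dots,\beta_n$ in turn, passing from each to the next inside a small punctured disk about their common endpoint. Then
$$\ell_r(\delta)\le \ell_r(\beta_1)+\dots+\ell_r(\beta_n).\tag{1}$$
Indeed, the hypothesis persists under homotopies of the $\beta_j$. The metric is a Euclidean cone near each puncture, so we may choose nearly shortest representatives that are radial near their ends. The connecting paths can then be taken to be circular, with fixed total angle and arbitrarily small radius.

## 3. Topology

Throughout Sections 3 and 4, assume that $(f,A)$ has no Levy cycle.

For a finite connected graph $K\subset X$, let $\nu(K)$ be the number of marked points that it *encloses*, meaning those in bounded components of $\mathbb R^2\setminus K$. An *outline* of $K$ is the outer boundary of a regular neighborhood of $K$ in $X$. It is a Jordan curve enclosing $K$ and exactly the same marked points as $K$.

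**Lemma 1.** *Let $G\subset X$ be a finite graph and let $N\ge1$. For all large $k$, every connected subgraph $K$ of $f^{-k}(G)$ with at most $N$ edges has $\nu(K)\le1$.*

*Proof.* Call a sequence $K_0,K_1,\dots$ of finite connected graphs in $X$ a *chain* if $f$ maps each $K_{n+1}$ homeomorphically onto $K_n$. We use the following observation twice.

> $(*)$ Suppose that $K_n$ is a connected subgraph of $f^{-n}(K_0)$, that $f(K_{n+1})=K_n$, and that the number of edges of $K_n$ is bounded. Then a tail of the sequence is a chain.

Indeed, the numbers of edges and vertices are nondecreasing and bounded, hence eventually constant.

*Step 1: the weight of a chain.* Let $(K_n)$ be a chain and let $U_0\subset X$ be a closed regular neighborhood of $K_0$. Since $U_0$ deformation retracts to $K_0$, the inverse branch $K_0\to K_n$ of $f^n$ extends to $U_0$. Its image $U_n$ is a regular neighborhood of $K_n$ in $X$. Let $\gamma_n$ be the outer boundary of $U_n$, and let $D_n$ be the closed disk it bounds.

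By (L1), $f$ maps $D_{n+1}$ homeomorphically onto a disk that contains $U_n$ and is bounded by a component of $\partial U_n$. This disk is $D_n$. So the outlines $\gamma_n$ also form a chain. Since $f(A)\subset A$, the sequence $\nu(K_n)=|D_n\cap A|$ is nonincreasing. Call its eventual value the *weight* of the chain.

The weight is less than $s$. Otherwise $A\subset D_0$, and the connected covering $f^{-1}(X)\to X$ has a section over the deformation retract $D_0\setminus A$ of $X$. Its degree would then be one.

*Step 2: a counterexample gives a chain of weight at least two.* Let $\mathcal K_k$ be the set of connected subgraphs of $f^{-k}(G)$ with at most $N$ edges and $\nu\ge2$.

Each $\mathcal K_k$ is finite. To see this, take a spider that meets $G$ in finitely many points and lift it by $f^k$. The lift meets the locally finite graph $f^{-k}(G)$ in finitely many points, and every member of $\mathcal K_k$ passes through one of them.

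Also, $f$ maps $\mathcal K_{k+1}$ into $\mathcal K_k$. For if $\nu(f(K))\le1$, then (L2), applied to the inside of an outline of $f(K)$, gives $\nu(K)\le1$.

If the lemma fails, all the sets $\mathcal K_k$ are therefore nonempty. König's lemma gives $K_n\in\mathcal K_n$ with $f(K_{n+1})=K_n$. By $(*)$, there is a chain of weight at least two.

*Step 3: a chain of maximal weight gives a Levy cycle.* Let $m\ge2$ be the largest weight of any chain. By Step 1 there is a chain of Jordan curves $\gamma_n$, each enclosing exactly $m$ marked points. These curves are essential, since $m<s$.

Fix $j\ge1$. We claim that $i(\gamma_n,\gamma_{n+j})=0$ for all large $n$. Isotope $\gamma_j$ to a curve $\gamma'_0$ that meets $\gamma_0$ in finitely many points. Lifting the isotopy gives a chain $(\gamma'_n)$ with $\gamma'_n$ isotopic to $\gamma_{n+j}$.

If $\gamma_n$ and $\gamma'_n$ are disjoint for some $n$, they are disjoint for all larger $n$, and the claim holds. Otherwise, by $(*)$, a tail of $(\gamma_n\cup\gamma'_n)$ is a chain. Its weight is at least $m$, so it equals $m$. For large $n$, an outline of $\gamma_n\cup\gamma'_n$ thus encloses the same marked points as each of the two curves. Both curves are isotopic to this outline, and the claim holds again.

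For large $n$, the curves $\gamma_n,\dots,\gamma_{n+s}$ therefore have pairwise intersection number zero. By (S1), two of them are isotopic. Choose such a pair $\gamma_u,\gamma_{u+l}$ with $l\ge1$ least. By (S1) again, disjoint representatives of $\gamma_{u+l},\dots,\gamma_{u+1}$ form a Levy cycle. This is a contradiction. ∎

**Lemma 2.** *There are a spider $\Sigma$ and an integer $p\ge1$ such that, for every positive multiple $k$ of $p$, some lift of $\Sigma$ by $f^k$ is homotopic to $\Sigma$.*

*Proof.* Choose spiders $\Sigma_0,\Sigma_1,\dots$, each a lift by $f$ of the preceding one. Fix $j\ge1$. We claim that, for all large $n$, each leg of $\Sigma_{n+j}$ has intersection number at most $2$ with each leg of $\Sigma_n$.

Take a spider $\Sigma'_0$ homotopic to $\Sigma_j$ that meets $\Sigma_0$ in finitely many points. It has a lift $\Sigma'_n$ by $f^n$ that is homotopic to $\Sigma_{n+j}$. In each leg of $\Sigma_0$ and of $\Sigma'_0$, choose a compact subarc whose interior contains all the intersection points on that leg. Call it the *core* of the leg. The cores form a finite graph $G\subset X$. Let $N$ be its number of edges.

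Let $\gamma\subset\Sigma_n$ and $\gamma'\subset\Sigma'_n$ be legs that meet in $X$. Their lifted cores form a connected subgraph $K$ of $f^{-n}(G)$ with at most $N$ edges, and $K$ contains $\gamma\cap\gamma'$. For large $n$, Lemma 1 gives $\nu(K)\le1$. So an outline close to $K$ bounds a closed disk $D$ with at most one marked point.

Each of the four tails of $\gamma$ and $\gamma'$ outside the cores is disjoint from $K$. Hence it either lies in a bounded complementary component of $K$, and so in $D$, or leaves $D$ once and does not return. Thus each of the two legs meets $D$ in a single arc. This arc is a crosscut, or it joins the marked point of $D$ to $\partial D$.

Now isotope these two arcs separately, fixing $\partial D$ and the marked point. An arc from the marked point can be made a radius. A crosscut can be pushed close to $\partial D$, across a side that contains no marked point. Two arcs of these forms can be drawn with at most two crossings. This proves the claim.

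Put $J=M(s,2)^s$, and choose $n$ so that the claim holds for $j=1,\dots,J$. By (S2), two of the spiders $\Sigma_n,\dots,\Sigma_{n+J}$ are homotopic, say $\Sigma_u$ and $\Sigma_{u+p}$. Then $\Sigma=\Sigma_u$ has a lift by $f^p$ homotopic to itself. Homotopy lifting gives the same for all multiples of $p$. ∎

Fix this spider $\Sigma$ and put $\Gamma_k=f^{-k}(\Sigma)$. This is a closed, locally finite graph in the plane. Its *vertices* are the points of $f^{-k}(A)$, and its *edges* are the components of the preimages of the legs.

**Every edge has an end at $\infty$**, namely the end lying over $\infty$. The other end accumulates on a connected subset of the countable set $f^{-k}(A)\cup\{\infty\}$, so it converges to a vertex or to $\infty$.

An *arc of $\Gamma_k$* is either an edge with both ends in $A^+$, or the union of an unmarked vertex and two distinct edges at that vertex.

**Lemma 3.** *For every essential curve $\delta$ there is a constant $C_\delta$ with the following property. Let $N\ge1$, and let $k$ be a sufficiently large multiple of $p$. Then there is a finite set $\mathcal F$ of arcs of $\Gamma_k$ such that, for every set $B$ of at most $N$ edges,*
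$$\ell_r(\delta)\le C_\delta\max\{\ell_r(\beta):\beta\in\mathcal F\text{ contains no edge of }B\}\tag{2}$$
*for all $\tau\in\mathcal T$ and $r\in\mathcal Q(\tau)$.*

The essential point is that $C_\delta$ does not depend on $N$ or $k$.

*Proof.* Let $G$ be a rose dual to $\Sigma$. It has one vertex, off $\Sigma$, and one petal for each $a\in A$. This petal encloses $a$ and no other marked point, crosses the leg at $a$ once, and misses the other legs. Take $k$ so large that the conclusion of Lemma 1 holds for $G$ and $N$.

Call the components of $\mathbb R^2\setminus\Gamma_k$ *tiles*. Each tile maps homeomorphically onto $\mathbb R^2\setminus\Sigma$ and has at most $2s$ edges on its boundary. A compact set meets the closures of only finitely many tiles. The graph $f^{-k}(G)$ is dual to $\Gamma_k$: it has one vertex in each tile and one edge across each edge of $\Gamma_k$. The duals of the edges at a vertex $v$ of $\Gamma_k$ form a cycle enclosing $v$.

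Consider the tiles within distance $N$, in the dual graph, of a tile whose closure meets $\delta$. Let $\mathcal F$ be the set of arcs of $\Gamma_k$ made from edges of these tiles. This set is finite.

*Step 1: each face contains at most one marked point.* Given $B$, delete its edges from $\Gamma_k$, together with any vertices that become isolated. Call the complementary components of the remaining graph *faces*.

The tiles in a face $F$ are connected to each other across edges of $B$. The duals of these edges form a connected subgraph $K$ of $f^{-k}(G)$ with at most $N$ edges; if $F$ is a single tile, take $K$ to be its dual vertex. If a marked point lies in $F$, all the edges at that point were deleted, so $K$ encloses it. By Lemma 1, $F$ contains at most one marked point.

*Step 2: push $\delta$ onto the remaining graph.* Let $\Lambda$ be the union of the boundaries, in the sphere, of the faces whose closures meet $\delta$. It is a finite graph. Its edges are not in $B$, and they are among the edges used to define $\mathcal F$. It is connected, because each edge has an end at $\infty$. Each of these faces is a component of the complement of $\Lambda$, and hence an open disk.

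In each such disk choose a center: the marked point if there is one, and otherwise a point off $\delta$. Push $\delta$ radially away from the centers until it lies in a regular neighborhood of $\Lambda$. It is then homotopic in $X$ to a curve that follows a closed edge path of $\Lambda$, with detours in small punctured disks about the points of $A^+$.

Cancel any backtracking at unmarked vertices. Since each edge has an end at $\infty$, the visits to $A^+$ cut the path into arcs of $\Gamma_k$. By (1), inequality (2) holds with some constant in place of $C_\delta$. This constant is independent of $\tau$ and $r$.

*Step 3: the constant is uniform.* By Lemma 2, $\Gamma_k$ contains a spider homotopic to $\Sigma$. Every arc of $\Gamma_k$ is a leg of that spider or is disjoint from it. So its class lies in the set $\mathcal N$ of classes that have intersection number zero with all legs of $\Sigma$. By (S2), $\mathcal N$ is finite.

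Consider those subsets $\mathcal B\subset\mathcal N$ for which an inequality
$$\ell_r(\delta)\le C\max_{\beta\in\mathcal B}\ell_r(\beta)$$
holds for all $\tau$ and $r$. Choose one constant $C$ for each of these finitely many subsets, and let $C_\delta$ be the largest. It depends only on $\delta$ and $\Sigma$. By Step 2, the classes of the arcs on the right of (2) form one of these subsets. ∎

## 4. Length and area

Identify $\mathbb R^2$ with $\mathbb C$, preserving orientation, so that $A=\{1,\dots,s\}$ and the legs of $\Sigma$ are the upward vertical rays. Let $o=[\mathrm{id}]\in\mathcal T$.

**Lemma 4.** *Let $q\in\mathcal Q(o)$. There are a constant $C_0$ and an open neighborhood $V$ of $A^+$ with the following property. For each $t\ge0$, the point $g_q(t)$ is represented by a $C_0e^{2t}$-quasiconformal map $\phi_t$ that is conformal on $V$.*

*Proof.* Choose $\varepsilon>0$ so that the balls of radius $3\varepsilon$ about the points of $A^+$, in the metric $|q|^{1/2}$, are disjoint Euclidean cones. On each cone there is a natural coordinate $w=x+iy$, defined up to sign, that vanishes at the apex. Let $\chi$ be a smooth nondecreasing function of $|w|$, equal to $0$ for $|w|\le\varepsilon$ and to $1$ for $|w|\ge2\varepsilon$. Put
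$$\lambda=e^{2t},\qquad u=x\bigl(1+(\lambda-1)\chi^2\bigr).$$
Since $x\chi_x\ge0$, there is a constant $C$ independent of $t$ such that
$$1+(\lambda-1)\chi^2\le u_x\le C\lambda,\qquad |u_y|\le C(\lambda-1)\chi .\tag{3}$$

The rays $x=0$ cut each cone into half-disks. The map $\theta(x,y)=(u/\lambda,y)$ is an increasing homeomorphism of each horizontal chord of each half-disk. It commutes with $w\mapsto-w$, and it is the identity where $x=0$ or $|w|\ge2\varepsilon$. So it extends by the identity to a homeomorphism of the sphere. Linear interpolation gives an isotopy from $\theta$ to the identity relative to $A^+$.

Let $\phi_t$ be $\theta$ followed by the Teichmüller map from $o$ to $g_q(t)$. It is a diffeomorphism off a finite set. Outside the cones its dilatation is $\lambda$. On the cones it is $(x,y)\mapsto e^{-t}(u,y)$ in natural coordinates. This is conformal for $|w|<\varepsilon$, and by (3) its dilatation is at most
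$$\frac{u_x^2+u_y^2+1}{u_x}\le C\lambda+C^2\lambda+1 .\qquad∎$$

Fix $q$, and take $C_0$, $V$ and $\phi_t$ from Lemma 4. For $a\in A$ put
$$R_a=\{a+x+iy:\ |x|\le\eta,\ \ \eta\le y\le1/\eta\}.$$
Here $0<\eta<1/2$ is chosen so small that $V$ contains the horizontal sides of these rectangles and the parts of the legs outside them. The rectangles are disjoint and lie in $X$. So each edge $E$ of $\Gamma_k$ passes through exactly one lifted rectangle $R_E$, and the $R_E$ are pairwise disjoint.

Given $k$, choose $\psi_t$ so that $\phi_tf^k\psi_t^{-1}$ is entire. Then $[\psi_t]=\sigma^kg_q(t)$. Given also $N\ge1$ and $r\in\mathcal Q(\sigma^kg_q(t))$, call an edge $E$ *heavy* if $\psi_t(R_E)$ has $r$-area greater than $1/N$. Fewer than $N$ edges are heavy.

**Lemma 5.** *Fix $k$, $N$ and an arc $\beta$ of $\Gamma_k$. For all large $t$, and every $r\in\mathcal Q(\sigma^kg_q(t))$ for which $\beta$ has no heavy edge,*
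$$\ell_r(\beta)\le5L,\qquad\text{where } L=\frac{\sqrt{C_0}}{\eta\sqrt N}\,e^t .$$

*Proof.* On the source, use a global coordinate $z$ in which $f^k$ is an entire function $H$. In this coordinate $\psi_t$ is $C_0e^{2t}$-quasiconformal, and it is conformal on $H^{-1}(V)$. By the length of a path in the source we mean the $|r|^{1/2}$-length of its image under $\psi_t$. We construct a short path homotopic to $\beta$.

*The rectangles.* Let $E$ be one of the at most two edges of $\beta$. Then $H$ maps $R_E$ conformally onto some $R_a$. By (T3), some vertical segment crossing $R_a$ lifts to a path in $R_E$ of length at most $L$. Replace $E\cap R_E$ by this path, joined to $E$ along the lifts of the horizontal sides. Since $R_E$ is a closed disk in $X$, the homotopy class is unchanged.

*The ends at infinity.* Fix $\rho_1$ so that $\{|z|<\rho_1\}$ contains the marked points and the rectangles just used. Define $\rho_2$ by $\log(\rho_2/\rho_1)=2\pi\eta^2N$. By (T3), some circle $|z|=\rho$ with $\rho_1<\rho<\rho_2$ has length at most $L$.

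There is a path of length less than $3$ from this circle to $\infty$ in $\{|z|\ge\rho\}$. To find it, uniformize the Jordan domain $\psi_t(\{|z|>\rho\})\cup\{\infty\}$ by a coordinate $\zeta$ in the unit disk, with $\zeta=0$ at $\infty$. Write $r=v\,d\zeta^2$. The function $\zeta v$ is holomorphic and has $L^1$ norm at most one. The mean value inequality gives
$$|v|\le \frac4{\pi|\zeta|}\qquad\text{for }|\zeta|\le\tfrac12 .$$
So the inner half of every radius has length less than $2$. By (T3) in the coordinate $\log\zeta$, the outer half of some radius has length less than $1$. This radius ends on the circle, by Carathéodory's theorem.

At each end of $\beta$ that tends to $\infty$, cut off the part after its last intersection with the circle. Replace it by an arc of the circle followed by the path just found. The old and new ends both lie in $\{|z|\ge\rho\}$, which contains no marked point, so the homotopy class is unchanged. Each new end has length at most $L+3$.

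*The rest.* What remains of the path lies in a compact set $Z\subset H^{-1}(V)$ that does not depend on $t$ or $r$. The set $Z$ consists of the lifted horizontal sides and the closure of the part of $\beta$ outside the rectangles, with each infinite end cut at its last intersection with $|z|=\rho_2$. It is a finite union of compact analytic arcs.

On $H^{-1}(V)$, write $\psi_t^*r=U\,dz^2$, and let $z_1,\dots,z_s$ be the marked points. The function $U\prod_j(z-z_j)$ is holomorphic there, and $\int|U|\le1$. The mean value inequality gives
$$|U|\le C\prod_j|z-z_j|^{-1}\qquad\text{on }Z,$$
with $C$ independent of $t$ and $r$. The square root of the right side is integrable along $Z$. So the rest of the path has length at most a constant $C'$ independent of $t$ and $r$.

Altogether $\ell_r(\beta)\le4L+6+C'$. This is at most $5L$ for large $t$. ∎

**Proposition 6.** *For every $q\in\mathcal Q(o)$ there are $k\ge1$ and $t>0$ such that $d(o,\sigma^kg_q(t))<t$.*

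*Proof.* By (T2) and compactness, there are a finite set $\Delta$ of essential curves and a constant $c>0$ such that $\max_{\delta\in\Delta}w_{q'}(\delta)\ge c$ for all $q'\in\mathcal Q(o)$.

For $\tau\in\mathcal T$, let $r\in\mathcal Q(\tau)$ be the terminal differential of a Teichmüller map from $o$ to $\tau$. That map multiplies horizontal lengths by $e^{d(o,\tau)}$. Hence
$$c\,e^{d(o,\tau)}\le\max_{\delta\in\Delta}\ell_r(\delta).\tag{4}$$

Put $C_\Delta=\max_{\delta\in\Delta}C_\delta$. The constants $c$, $C_\Delta$, $C_0$ and $\eta$ do not depend on $N$, $k$ or $t$. Make three choices, in this order.

1. Choose $N$ so that $5C_\Delta\sqrt{C_0}<c\,\eta\sqrt N$.
2. Choose $k$ so that Lemma 3 applies to this $N$ and to all $\delta\in\Delta$. Let $\mathcal F$ be the union of the resulting finite sets of arcs.
3. Choose $t>0$ so that Lemma 5 applies to all $\beta\in\mathcal F$.

Take $\tau=\sigma^kg_q(t)$ and $r$ as in (4). Let $B$ be the set of heavy edges. Then (4), Lemma 3 and Lemma 5 give
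$$c\,e^{d(o,\tau)}\le\max_{\delta\in\Delta}\ell_r(\delta)\le\frac{5C_\Delta\sqrt{C_0}}{\eta\sqrt N}\,e^t<c\,e^t .\qquad∎$$

## 5. Proof of the theorem

If $s\le2$, then $\mathcal T$ is a point and there are no essential curves. Only affine uniqueness then needs proof, and it is treated at the end. Until then assume $s\ge3$. The next lemma needs no assumption about Levy cycles.

**Lemma 7.** *The map $\sigma$ does not increase distances, and $d(\sigma^s\tau,\sigma^s\tau')<d(\tau,\tau')$ whenever $\tau\ne\tau'$.*

*Proof.* The Teichmüller map from $\tau$ to $\tau'$ lifts to a map from $\sigma^k\tau$ to $\sigma^k\tau'$ with the same dilatation. This proves the first assertion.

Suppose that $\tau\ne\tau'$ and that the distances are equal for $k=s$. Let $q\in\mathcal Q(\tau)$ define the Teichmüller map, and let $H$ be the entire function representing $f^s$ from $\sigma^s\tau$ to $\tau$. The Beltrami coefficient of the lift is a positive constant times $|H^*q|/H^*q$. The lift is extremal, so by (T1) it is the Teichmüller map of some $r\in\mathcal Q(\sigma^s\tau)$. The meromorphic function $H^*q/r$ is then positive almost everywhere, and hence constant. So $H^*q$ has finite area and at most $s$ finite poles.

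The area of $H^*q$ equals the covering degree $D$ of $H$. Thus $D$ is finite, and $H$ is a polynomial of degree $D\ge2^s$.

The divisor of $q$ has degree $-4$, so $q$ has at least three finite poles. Three such poles have $3D$ preimages, counted with multiplicity. A critical point of local degree $j$ accounts for $j\le2(j-1)$ of these, so all critical points together account for at most $2(D-1)$. At least $D+2>s$ preimages are therefore noncritical. Each is a pole of $H^*q$, a contradiction. ∎

**Existence.** Suppose there is no Levy cycle. By Proposition 6, the open sets
$$\{q\in\mathcal Q(o):\ d(o,\sigma^kg_q(t))<t\},\qquad k\ge1,\ t>0,$$
cover the compact set $\mathcal Q(o)$. Take a finite subcover, and let $k_0$ and $T$ be the largest values of $k$ and $t$ that occur in it.

Suppose $\tau=g_q(t')$ with $t'\ge T$. Choose $(k,t)$ from the subcover for this $q$. Then
$$d(o,\sigma^k\tau)\le d(o,\sigma^kg_q(t))+(t'-t)<t'=d(o,\tau).$$
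If instead $d(o,\tau)\le T$, then $d(o,\sigma\tau)\le T+b$, where $b=d(o,\sigma o)$. So the orbit of $o$ returns to the closed ball of radius $T+b$ about $o$ at intervals of at most $k_0$ steps. Each step has length at most $b$, so the orbit is bounded.

The closure of the orbit is compact and forward invariant. Let $\tau_*$ minimize $d(\tau,\sigma\tau)$ on this closure. If $\sigma\tau_*\ne\tau_*$, Lemma 7 gives a smaller value at $\sigma^s\tau_*$. Hence $\tau_*$ is fixed, and $(f,A)$ has a realization.

**Necessity.** Suppose $(f,A)$ has a realization. Levy cycles are preserved by the equivalence, so we may assume that $f$ is entire. Put $Y=f^{-1}(X)\subset X$. The covering $Y\to X$ has degree at least two, and $X$ has finite hyperbolic area, so $Y\ne X$. By the Schwarz–Pick lemma, the inclusion of $Y$ in $X$ strictly shortens curves.

A degree-one lift of a closed geodesic of $X$ has the same length in $Y$ as the geodesic has in $X$. It is therefore strictly shorter in $X$. Going once around a Levy cycle would make a geodesic length smaller than itself. This completes the proof of (A).

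**Convergence.** Let $\tau_*$ be a fixed point and let $\tau\in\mathcal T$. The distances $d(\sigma^n\tau,\tau_*)$ are nonincreasing, so they converge, and the orbit has an accumulation point $\tau'$. Both $d(\tau',\tau_*)$ and $d(\sigma^s\tau',\tau_*)$ equal the limit of these distances. By Lemma 7, $\tau'=\tau_*$. So the limit is zero. Every orbit therefore converges to $\tau_*$, and the fixed point is unique.

**Affine uniqueness.** First let $s\ge2$, and let $h_j=\phi_jf\psi_j^{-1}$, $j=1,2$, be realizations. Both $[\phi_1]$ and $[\phi_2]$ are the fixed point of $\sigma$. After an affine conjugation of $h_1$, we may assume that $\phi_1$ is isotopic to $\phi_2$ relative to $A$.

Lifting this isotopy gives $\phi_2f=h_1\psi$, with $\psi$ isotopic to $\psi_1$ relative to $A$. Then $h_2=h_1\circ(\psi\psi_2^{-1})$. The homeomorphism $\psi\psi_2^{-1}$ is conformal off a discrete set, so it is affine. It fixes the $s\ge2$ points of $\phi_2(A)$, so it is the identity. Hence $h_1=h_2$.

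Now let $s=1$, and normalize a realization $h$ so that its marked point is $0$. Then $\mathbb C\setminus h^{-1}(0)$ covers $\mathbb C\setminus\{0\}$ and has cyclic fundamental group. Since $h(0)=0$, it follows that $h^{-1}(0)=\{0\}$. Thus $h$ restricts to a self-covering of $\mathbb C\setminus\{0\}$, and $h(z)=cz^D$ with $D=\deg f\ge2$. This is affinely conjugate to $z^D$.

The case $s=0$ does not occur, since a connected covering of the plane is injective. This completes the proof of (B). ∎
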